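\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\def\ZZ{{\mathbb{Z}}}
\def\FF{{\mathbb{F}}}
\def\TTT{{\mathcal{T}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Uniscalar hyperbolic groups without compact open normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a totally disconnected, locally compact group. It is called {\it uniscalar}, or of flat-rank $0$, if each of its elements normalizes a compact open subgroup. We disprove the conjecture of Baumgartner, M\"oller and Willis that a uniscalar hyperbolic group has a compact open normal subgroup.

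More precisely, the $d$-regular tree admits a closed, non-discrete, vertex-transitive, uniscalar group of automorphisms if and only if $d\geq 4$. There are also one-ended counterexamples, and counterexamples whose boundaries have arbitrarily large dimension. A further counterexample cannot be obtained from compact and discrete groups by any finite number of extensions. In all these groups every contraction group is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a totally disconnected, locally compact (t.d.l.c.) group. The {\it scale} of $g\in G$, introduced by Willis \cite{Willis94}, is the positive integer
$$s(g)=\min_U\,|gUg^{-1}:gUg^{-1}\cap U|,$$
where $U$ runs through the compact open subgroups of $G$. The scale is identically $1$ precisely when each element of $G$ normalizes some compact open subgroup. Such a group is called {\it uniscalar}, or is said to have {\it flat-rank} $0$. We call $G$ {\it anisotropic} if each element normalizes arbitrarily small compact open subgroups. This stronger condition is equivalent to the triviality of all contraction groups in $G$. (See \cite{BW} and \cite[Section 1.1]{Reid}.)

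A group with a compact open normal subgroup is obviously uniscalar, and it is a basic problem to decide when the converse holds. For compactly generated $p$-adic Lie groups it does, by the work of Gl\"ockner and Willis \cite{GW} and Parreau \cite{Parreau}. For compactly generated groups in general it does not, by the work of Bhattacharjee and Macpherson \cite{BhM} and Kepert and Willis \cite{KW}. Their examples are of wreath product type and are not hyperbolic.

A t.d.l.c. group is {\it hyperbolic} if it acts vertex-transitively, with compact open stabilizers, on a connected, locally finite, Gromov-hyperbolic graph. Baumgartner, M\"oller and Willis \cite{BMW} proved that such a group has flat-rank at most $1$. Their conjecture on its space of directions, which concerns flat-rank $1$, was proved by Bywaters \cite{Bywaters}. Their conjecture on flat-rank $0$ can be put as follows.

\begin{Conj}
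Every uniscalar hyperbolic t.d.l.c. group has a compact open normal subgroup.
\end{Conj}

This would say that, apart from a compact kernel, the hyperbolic groups of flat-rank $0$ are just the discrete ones. We show that it already fails for groups acting on the $d$-regular tree $\TTT_d$, and we find exactly the valencies for which this happens.

\begin{Thm}\label{treeint}
Let $d\geq3$. Then $\Aut(\TTT_d)$ has a closed, non-discrete, vertex-transitive, uniscalar subgroup if and only if $d\geq4$. For $d\geq 4$ there is such a subgroup which is anisotropic and whose vertex stabilizers are abelian of exponent $2$.
\end{Thm}

\begin{Cor}\label{falseint}
The conjecture is false. There is a non-discrete, anisotropic, hyperbolic t.d.l.c. group whose only compact normal subgroup is the trivial one.
\end{Cor}

The failure does not depend on the group having infinitely many ends.

\begin{Thm}\label{coxint}
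Let $W_0$ be a hyperbolic right-angled Coxeter group which is not virtually cyclic. Then there is an anisotropic hyperbolic t.d.l.c. group $G$ such that
\begin{itemize}
\item[(i)] $G$ has no compact open normal subgroup,
\item[(ii)] $W_0$ is a retract of a uniform lattice in $G$,
\item[(iii)] $G$ is one-ended if $W_0$ is.
\end{itemize}
\end{Thm}

Each of the groups just mentioned acquires a compact open normal subgroup once a suitable discrete normal subgroup is factored out. One might therefore hope to rescue the conjecture by allowing this, or by allowing any finite number of compact and discrete layers. Our last result rules out both.

\begin{Thm}\label{seriesint}
For some $d$ there is a closed, non-discrete, vertex-transitive, anisotropic subgroup $G$ of $\Aut(\TTT_d)$ with the following properties.
\begin{itemize}
\item[(i)] The subgroup generated by the vertex stabilizers has no proper open normal subgroup, and it has a non-discrete, topologically simple quotient.
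\item[(ii)] If $N$ is a closed normal subgroup and $G/N$ has a compact open normal subgroup, then $N$ is open.
\item[(iii)] $G$ has no finite subnormal series of closed subgroups in which every factor is compact or discrete.
\end{itemize}
\end{Thm}

Our constructions rest on the fact that anisotropy passes from $G/N$ to $G$ when $N$ is discrete, whereas the existence of a compact open normal subgroup does not. For $G/N$ we use torsion groups built from Grigorchuk's group. Several of the ingredients are familiar. Shift actions of torsion groups are a known source of groups of automorphisms which are distal element by element but not as a whole; compare \cite{JR}. The automorphisms in Section 3 are of the kind used by Haglund and Paulin \cite{HP}, and a similar doubling produces large vertex stabilizers in finite graphs \cite{PSV}. Section 4 adapts Tutte's argument \cite{Tutte} for cubic graphs. The simple group in Section 5 is a version of an example of Willis \cite{Willis07}.

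All our counterexamples have an infinite discrete normal subgroup and an infinite discrete quotient. They do not decide whether a non-discrete, compactly generated, topologically simple t.d.l.c. group can be uniscalar or anisotropic. For that problem see \cite{CRW} and \cite{Reid}.

The following notation is used in every section.

\medskip
\begin{tabular}{ll}
$\FF_2$ & the field with two elements;\\
$\FF_2^I$ & the compact additive group of all maps $I\to\FF_2$;\\
$\TTT_d$ & the regular tree of valency $d$;\\
$\Aut(X)$ & the automorphism group of the graph $X$;\\
$G_v$ & the stabilizer in $G$ of the vertex $v$;\\
$K\cdot v$ & the orbit of $v$ under the group $K$;\\
$\Gamma$ & the first Grigorchuk group;\\
$\alpha,\beta,\gamma$ & the first three of the four standard generators of $\Gamma$.
\end{tabular}

\section{Uniscalar and anisotropic groups}

All graphs are connected, locally finite and without loops or multiple edges. We give $\Aut(X)$ the topology of pointwise convergence on vertices. A subgroup $G$ of $\Aut(X)$ is then closed if and only if $G_v$ is compact, and discrete if and only if $G_v$ is finite. We begin with the criterion by which all our examples are shown to be anisotropic.

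\begin{Lem}\label{lift}
Let $G$ be a t.d.l.c. group.
\begin{itemize}
\item[(i)] If $G$ is a torsion group, then $G$ is anisotropic.
\item[(ii)] If $N$ is a discrete normal subgroup and $G/N$ is anisotropic, then $G$ is anisotropic.
\end{itemize}
\end{Lem}

\begin{proof}
(i) If $g^n=1$ and $U$ is a compact open subgroup, then $g$ normalizes the open subgroup $\bigcap_{i=0}^{n-1}g^iUg^{-i}$ of $U$.

(ii) Let $\theta:G\to G/N$ be the natural map and let $g\in G$. Every neighbourhood of $1$ contains a compact open subgroup $U$ with $U\cap N=1$. By hypothesis $\theta(g)$ normalizes a compact open subgroup $\overline K$ of $\theta(U\cap g^{-1}Ug)$. Put
$$K=U\cap\theta^{-1}(\overline K).$$
Since $\theta$ is injective on $U$ we have $K\leq U\cap g^{-1}Ug$. So $K$ and $gKg^{-1}$ are subgroups of $U$ with the same image $\overline K$, and therefore they are equal.
\end{proof}

In the opposite direction we use the orbits of a vertex stabilizer.

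\begin{Lem}\label{orbits}
Let $G$ be a closed subgroup of $\Aut(X)$ and let $v$ be a vertex.
\begin{itemize}
\item[(i)] If $G$ is uniscalar then, for each $g\in G$, the numbers $|G_v\cdot g^nv|$ $(n\in\ZZ)$ are bounded.
\item[(ii)] If $G$ has a compact open normal subgroup, then the numbers $|G_v\cdot gv|$ $(g\in G)$ are bounded.
\end{itemize}
\end{Lem}

\begin{proof}
If $h\in G$ normalizes the compact open subgroup $K$, then
$$|G_v\cdot hv|\leq|G_v:G_v\cap K|\,|K\cdot hv|=|G_v:G_v\cap K|\,|K\cdot v|.$$
The right-hand side is finite and does not involve $h$. Both parts follow.
\end{proof}

\begin{Lem}\label{nocompact}
A closed vertex-transitive subgroup $G$ of $\Aut(\TTT_d)$, where $d\geq3$, has no non-trivial compact normal subgroup.
\end{Lem}

\begin{proof}
A compact normal subgroup $K$ has finite orbits, so it fixes a vertex or the midpoint of an edge. The fixed points of $K$ in the geometric realization of $\TTT_d$ thus form a non-empty, convex, $G$-invariant set. Since $G$ is vertex-transitive this set is unbounded. Hence it contains a vertex, and then every vertex. So $K=1$.
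\end{proof}

We shall need the following properties of Grigorchuk's group. See \cite{Grigorchuk} or \cite[Chapter VIII]{Harpe}.

\begin{Thm}\label{Grig}
The group $\Gamma$ is infinite and the order of each of its elements is a power of $2$. It is generated by the involutions $\alpha,\beta,\gamma$, and $\langle\beta,\gamma\rangle$ is abelian of order $4$. The orders of $\alpha\beta$, $\alpha\gamma$, $\alpha\beta\gamma$ are $16$, $8$, $4$, respectively.
\end{Thm}

\section{Relabelling a Cayley graph}

Let $W$ be a right-angled Coxeter group with finite standard generating set $S$. Its defining relations are $t^2=1$ $(t\in S)$, together with $tu=ut$ for those pairs $t,u\in S$ which are adjacent in its {\it defining graph}. Let $X$ be the Cayley graph of $W$, in which $w$ and $wt$ are joined by an edge labelled $t$. For $u\in W$ we denote the automorphism $w\mapsto uw$ of $X$ by $\lambda_u$.

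Up to and including Theorem \ref{main} we assume that $S$ contains distinct elements $a,a',b,c$ such that
\begin{itemize}
\item[(A)] an element of $S\setminus\{a,a'\}$ commutes with $a$ if and only if it commutes with $a'$,
\item[(B)] neither $b$ nor $c$ commutes with $a$.
\end{itemize}
By (A) the transposition of $a$ and $a'$ extends to an automorphism $\sigma$ of $W$. Put
$$\pi(a)=\pi(a')=\alpha,\qquad\pi(b)=\beta,\qquad\pi(c)=\gamma,$$
and $\pi(t)=1$ for every other $t\in S$. By (A) and (B) the only pairs among $a,a',b,c$ which can commute are $\{a,a'\}$ and $\{b,c\}$. So $\pi$ extends to an epimorphism $W\to\Gamma$, and $\pi\circ\sigma=\pi$.

\begin{Def}
Let $E=\Gamma/\langle\alpha\rangle$ be the (infinite) set of left cosets of $\langle\alpha\rangle$. For $w\in W$ we put
$$e(w)=\pi(w)\langle\alpha\rangle\in E.$$
The group $\Gamma$ acts on $\FF_2^E$ by $({}^{\omega}x)(e)=x(\omega^{-1}e)$.
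\end{Def}

An element of $\FF_2^E$ is to be read as a list of the places at which the labels $a$ and $a'$ are exchanged.

\begin{Lem}\label{defined}
For each $x\in\FF_2^E$ there is a unique map $\varphi_x:W\to W$ for which $\varphi_x(1)=1$ and
\begin{equation}\label{rule}
\varphi_x(wt)=\varphi_x(w)\,\sigma^{x(e(w))}(t)\qquad(w\in W,\ t\in S).
\end{equation}
\end{Lem}

\begin{proof}
To a word $t_1\cdots t_n$ in $S$ we assign the product, in order, of the elements $\sigma^{x(e(t_1\cdots t_{i-1}))}(t_i)$. We must check that this product is unchanged when a defining relation is applied to two adjacent letters. Let $w$ be the element represented by the letters which precede these two. The contribution of every other letter is unaffected, since $e$ is a function on $W$.

Consider a subword $tt$. If $t\notin\{a,a'\}$, it contributes $tt=1$. If $t\in\{a,a'\}$, then $e(wt)=e(w)$ and it contributes $\sigma^{x(e(w))}(tt)=1$.

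Now consider a subword $tu$, where $t$ and $u$ are distinct and commute. If neither belongs to $\{a,a'\}$, then both are fixed by $\sigma$ and there is nothing to prove. Otherwise, by (A) and (B), neither belongs to $\{b,c\}$. Then $\pi(t),\pi(u)\in\langle\alpha\rangle$, so that
$$e(wt)=e(w)=e(wu).$$
The subwords $tu$ and $ut$ therefore contribute $\sigma^{x(e(w))}(tu)$ and $\sigma^{x(e(w))}(ut)$, which are equal. Uniqueness is clear.
\end{proof}

\begin{Lem}\label{identities}
Let $x,y\in\FF_2^E$ and $u\in W$. Then
\begin{itemize}
\item[(i)] $\pi\circ\varphi_x=\pi$,
\item[(ii)] $\varphi_x\varphi_y=\varphi_{x+y}$,
\item[(iii)] $\varphi_x\lambda_u=\lambda_{\varphi_x(u)}\varphi_z$, where $z={}^{\pi(u)^{-1}}x$.
\end{itemize}
The map $x\mapsto\varphi_x$ is a continuous injective homomorphism $\FF_2^E\to\Aut(X)$.
\end{Lem}

\begin{proof}
Part (i) follows from \eqref{rule} by induction on word length, since $\pi\circ\sigma=\pi$. In particular $e(\varphi_y(w))=e(w)$, so that
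$$\varphi_x\varphi_y(wt)=\varphi_x\varphi_y(w)\,\sigma^{x(e(w))+y(e(w))}(t).$$
This gives (ii), by the uniqueness in Lemma \ref{defined}. Next,
$$x(e(uw))=x(\pi(u)e(w))=z(e(w)).$$
Hence the map $w\mapsto\varphi_x(u)^{-1}\varphi_x(uw)$ satisfies the conditions which define $\varphi_z$. This gives (iii).

By \eqref{rule} each $\varphi_x$ sends edges to edges, and by (ii) it is its own inverse. So $\varphi_x\in\Aut(X)$. The vertex $\varphi_x(w)$ depends on only finitely many values of $x$, which gives continuity. Finally, the label of the image of the edge $\{w,wa\}$ determines $x(e(w))$, and $e:W\to E$ is surjective. This gives injectivity.
\end{proof}

\begin{Def}
We put
$$G(W)=\{\lambda_u\varphi_x: u\in W,\ x\in\FF_2^E\}.$$
\end{Def}

\begin{Prop}\label{structure}
The set $G=G(W)$ is a closed subgroup of $\Aut(X)$, and the stabilizer $G_1$ of the vertex $1$ is isomorphic to $\FF_2^E$. Moreover
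$$N=\{\lambda_u:u\in\ker\pi\}$$
is a discrete normal subgroup of $G$, and $G/N$ is a torsion group.
\end{Prop}

\begin{proof}
By Lemma \ref{identities} we have
\begin{equation}\label{product}
(\lambda_v\varphi_x)(\lambda_u\varphi_y)=\lambda_{v\varphi_x(u)}\varphi_{z+y},\qquad\text{where } z={}^{\pi(u)^{-1}}x.
\end{equation}
In addition $(\lambda_u\varphi_x)^{-1}=\varphi_x\lambda_{u^{-1}}\in G$. So $G$ is a group. As $\lambda_u\varphi_x$ sends $1$ to $u$, each element of $G$ has just one expression in this form and
$$G_1=\{\varphi_x:x\in\FF_2^E\}.$$
This subgroup is compact and so $G$ is closed.

Form the semidirect product $\FF_2^E\rtimes\Gamma$, in which $\omega x\omega^{-1}={}^{\omega}x$, and define
$$\theta:G\to\FF_2^E\rtimes\Gamma,\qquad\theta(\lambda_u\varphi_x)=\pi(u)\,x.$$
By \eqref{product} and Lemma \ref{identities} (i) this is a homomorphism. Its kernel is $N$, which is discrete because $N\cap G_1=1$. The group $\FF_2^E\rtimes\Gamma$ is a torsion group, since both $\FF_2^E$ and $\Gamma$ are.
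\end{proof}

So far we have used that $\Gamma$ is a torsion group. The next lemma uses that it is infinite.

\begin{Lem}\label{growth}
Let $G=G(W)$. For each $n\geq1$ there is an element $w_n\in W$, of word length at most $3n$, for which
$$|G_1\cdot w_n|=2^n.$$
\end{Lem}

\begin{proof}
Let $Q=\langle\beta,\gamma\rangle$. Consider the bipartite graph on $E\sqcup\Gamma/Q$ in which each $\omega\in\Gamma$ is an edge joining $\omega\langle\alpha\rangle$ to $\omega Q$. It is connected, locally finite and infinite. Hence it contains an infinite path without repeated vertices which starts at $\langle\alpha\rangle$. After left multiplication by $\alpha$, if necessary, the first edge of this path is $\alpha$. Its edges are then
$$\alpha,\quad\alpha q_1,\quad\alpha q_1\alpha,\quad\alpha q_1\alpha q_2,\quad\ldots,$$
where $q_i\in Q\setminus\{1\}$, and the cosets
$$e_i=\alpha q_1\cdots\alpha q_i\langle\alpha\rangle\qquad(i\geq0)$$
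are distinct. Choose $u_i\in\{b,c,bc\}$ with $\pi(u_i)=q_i$ and put $w_n=au_1\cdots au_n$. By \eqref{rule}
$$\varphi_x(w_n)=\sigma^{x(e_0)}(a)\,u_1\,\sigma^{x(e_1)}(a)\,u_2\cdots\sigma^{x(e_{n-1})}(a)\,u_n.$$
By (A) and (B) the subgroup $\langle a,a',b,c\rangle$ of $W$ is the free product of $\langle a,a'\rangle$ and $\langle b,c\rangle$. The displayed word is in normal form for this free product. So the $2^n$ choices for $x(e_0),\ldots,x(e_{n-1})$ yield $2^n$ distinct elements.
\end{proof}

The main result of this section is now immediate.

\begin{Thm}\label{main}
The group $G(W)$ is non-discrete and anisotropic, and it has no compact open normal subgroup. It acts vertex-transitively on $X$ and contains $W$ as a uniform lattice. If $W$ is hyperbolic, then so is $G(W)$.
\end{Thm}

\begin{proof}
By Proposition \ref{structure} and Lemma \ref{lift} the group is non-discrete and anisotropic. By Lemmas \ref{growth} and \ref{orbits} (ii) it has no compact open normal subgroup. The remaining assertions hold because $W$ acts simply transitively on the vertices of $X$.
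\end{proof}

\begin{Cor}\label{fourplus}
For every $d\geq4$ the group $\Aut(\TTT_d)$ has a closed, non-discrete, vertex-transitive, anisotropic subgroup whose vertex stabilizers are abelian of exponent $2$.
\end{Cor}

\begin{proof}
Let $W$ be the free product of $d$ groups of order $2$. Then $X=\TTT_d$ and any four generators satisfy (A) and (B).
\end{proof}

Together with Lemma \ref{nocompact} this proves Corollary \ref{falseint}. For Theorem \ref{coxint} we need two standard facts about a right-angled Coxeter group with defining graph $L$. It is hyperbolic if and only if $L$ has no induced $4$-cycle. (This is Moussong's criterion \cite[Section 12.6]{Davis}.) It is one-ended if and only if $L$ is not complete and remains connected when the vertices of any complete subgraph, possibly empty, are deleted \cite[Section 8.7]{Davis}.

\begin{proof}[Proof of Theorem \ref{coxint}]
Let $L_0$ be the defining graph of $W_0$. If every generator failed to commute with at most one other, then $W_0$ would be a direct product of groups of order $2$ and infinite dihedral groups. Being hyperbolic it would be virtually cyclic. So there are distinct generators $a,b,c$ which satisfy (B).

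Let $L$ be obtained from $L_0$ by adding a vertex $a'$, joined to $a$ and to all the neighbours of $a$. Let $W$ be the corresponding group. Then (A) and (B) hold, and $a'\mapsto a$ defines a retraction of $W$ onto $W_0$.

An induced $4$-cycle in $L$ cannot contain both $a$ and $a'$, because they are adjacent and their other neighbours are the same. If it contains only $a'$, we may replace $a'$ with $a$. Since $L_0$ has no induced $4$-cycle, neither has $L$, and $W$ is hyperbolic. Parts (i) and (ii) now follow from Theorem \ref{main}, with $G=G(W)$.

Suppose that $W_0$ is one-ended and let $K$ be the vertex set of a complete subgraph of $L$. Put $K_0=K\setminus\{a'\}$ if $K$ contains both $a$ and $a'$, and $K_0=K\setminus\{a,a'\}$ otherwise. Then $L\setminus K$ is either isomorphic to the connected graph $L_0\setminus K_0$, or is obtained from it by adding the neighbour $a'$ of $a$. So $L\setminus K$ is connected. Hence $X$, and therefore $G$, is one-ended.
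\end{proof}

\begin{Rk}
There are hyperbolic right-angled Coxeter groups $W_0$ of arbitrarily large virtual cohomological dimension \cite{JS}. The boundary of $G(W)$ is that of $W$, whose dimension is $\mathrm{vcd}(W)-1\geq\mathrm{vcd}(W_0)-1$ by \cite{BeM}. So the boundaries of the groups in Theorem \ref{coxint} have unbounded dimension.
\end{Rk}

\begin{Rk}
M\"oller's formula \cite[Theorem 7.7]{Moeller}
$$s(g)=\lim_{n\to\infty}|U:U\cap g^{-n}Ug^{n}|^{1/n},$$
valid for any compact open subgroup $U$, presents the scale as an analogue of the spectral radius. For a compact set of complex matrices the maximal exponential growth rate of products is determined by the spectral radii of the individual products \cite{BeW}. The corresponding statement for the scale is false, even for groups acting on trees. Let $U=G(W)_1$ and let $C$ be the compact set of those elements of $G(W)$ which move the vertex $1$ a distance at most $1$. Every scale is $1$, and yet by Lemma \ref{growth}
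$$\max_{g\in C^{3n}}|U:U\cap gUg^{-1}|\geq2^n.$$
\end{Rk}

\section{The trivalent tree}

In this section $G$ is a closed, vertex-transitive, {\it uniscalar} subgroup of $\Aut(\TTT_3)$. We prove that it is discrete. Let $m\in\{1,2,3,6\}$ be the order of the permutation group induced by $G_v$ on the neighbours of $v$. When $m=2$ exactly one neighbour $p(v)$ of $v$ is fixed by $G_v$, and the map $p$ commutes with $G$.

\begin{Lem}\label{matching}
Suppose that $m=2$. Then $p(p(v))=v$ for every vertex $v$.
\end{Lem}

\begin{proof}
If this fails for one vertex, then it fails for all. In that case each $v$ is one of the two neighbours of $p(v)$ which are exchanged by $G_{p(v)}$. So $G_v$ is a subgroup of index $2$ in $G_{p(v)}$. Choose $g\in G$ with $gv=p(v)$. Then $g^nv=p^n(v)$ and
$$|G_v\cdot g^{-n}v|=|G_{g^nv}\cdot v|=|G_{p^n(v)}:G_v|=2^n.$$
This contradicts Lemma \ref{orbits} (i).
\end{proof}

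Thus for $m=2$ the edges $\{v,p(v)\}$, which we call {\it marked}, form a $G$-invariant perfect matching. The following definition allows us to treat the cases $m=2$ and $m=6$ together.

\begin{Def}
Let $n\geq0$. When $m=6$ an {\bf $n$-chain} is a directed path of $n+1$ edges without backtracking. When $m=2$ it is a directed path of $2n+1$ edges which are alternately marked and unmarked, the first and last being marked.
\end{Def}

In both cases the following statements are immediate.
\begin{itemize}
\item[(C1)] $G$ permutes the $n$-chains and is transitive on the $0$-chains. The reverse of an $n$-chain is an $n$-chain.
\item[(C2)] An $n$-chain ending at $v$ is an initial segment of exactly two $(n+1)$-chains, its {\it extensions}. These pass through the two neighbours of $v$ which are not on the given chain.
\item[(C3)] If $v$ lies on a chain, then this chain or its reverse has an initial segment which is a chain ending at $v$.
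\end{itemize}
By a {\it successor} of an $n$-chain we mean the final $n$-chain of one of its extensions. A {\it predecessor} is the reverse of a successor of its reverse.

\begin{Lem}\label{chains}
Suppose that $m\in\{2,6\}$. Then there exists $n\geq0$ such that $G$ is transitive on the $n$-chains but not on the $(n+1)$-chains.
\end{Lem}

\begin{proof}
Take a $1$-chain, with initial $0$-chain $(u,v)$. By (C1) some $g\in G$ maps $(u,v)$ to its final $0$-chain. The images of the $1$-chain under $1,g,\ldots,g^{k-1}$ fit together to form a $k$-chain, which begins with $(u,v)$ and ends at $g^kv$.

By (C2) there are $2^k$ different $k$-chains beginning with $(u,v)$, and in a tree these end at different vertices. So if $G$ is transitive on the $k$-chains, then $|G_v\cdot g^kv|\geq2^k$. By Lemma \ref{orbits} (i) this is impossible for large $k$. Since $G$ is transitive on the $0$-chains the result follows.
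\end{proof}

\begin{Thm}\label{cubic}
Every closed, vertex-transitive, uniscalar subgroup of $\Aut(\TTT_3)$ is discrete.
\end{Thm}

\begin{proof}
If $m\in\{1,3\}$, then an element of $G$ which fixes a vertex and one of its neighbours fixes all three neighbours. By connectedness it is trivial, and so $G$ is discrete.

Suppose that $m\in\{2,6\}$ and let $n$ be as in Lemma \ref{chains}. It suffices to prove that an element $h\in G$ which fixes some $n$-chain is trivial. Let $\mathcal C$ be the set of all $n$-chains fixed by $h$. If $h$ exchanged the two extensions of a member of $\mathcal C$, then $G$ would be transitive on the $(n+1)$-chains. So $h$ fixes both extensions, and $\mathcal C$ is closed under taking successors. It is closed under reversal, and hence also under taking predecessors.

Let $F$ be the non-empty set of vertices which lie on members of $\mathcal C$, and let $v\in F$. By (C3), after reversing and taking predecessors as necessary, we obtain a member of $\mathcal C$ which ends at $v$. It contains one neighbour of $v$, and by (C2) its successors contain the other two. So $F$ contains every neighbour of each of its elements. Hence $F$ contains every vertex and $h=1$.
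\end{proof}

Theorem \ref{treeint} is the combination of Corollary \ref{fourplus} and Theorem \ref{cubic}. We show in Example \ref{four} that vertex-transitivity cannot be weakened to cocompactness in the latter.

\section{Lifting to a tree}

Passing to the universal cover is a standard way of turning an action on a graph into an action on a tree. By Lemma \ref{lift} it preserves anisotropy.

\begin{Prop}\label{cover}
Let $H$ be an anisotropic t.d.l.c. group which acts faithfully and vertex-transitively, with compact open stabilizers, on a graph $Y$ of valency $d\geq3$. Let $G$ be the group of all lifts of elements of $H$ to the universal cover $\TTT_d$ of $Y$, and let $\theta:G\to H$ be the natural epimorphism. Then
\begin{itemize}
\item[(i)] if $v$ lies over $y$, then $\theta$ restricts to an isomorphism of topological groups $G_v\to H_y$,
\item[(ii)] $G$ is closed, vertex-transitive and anisotropic.
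\end{itemize}
\end{Prop}

\begin{proof}
For $h\in H$ and any vertex $v'$ over $hy$ there is exactly one lift of $h$ which sends $v$ to $v'$. So $G$ is vertex-transitive and $\theta:G_v\to H_y$ is bijective. The action of $g\in G_v$ on the ball of radius $r$ about $v$ is determined by the action of $\theta(g)$ on the ball of radius $r$ about $y$. The inverse map $H_y\to G_v$ is therefore continuous, and (i) follows from the compactness of $H_y$.

By (i) the group $G_v$ is compact, so that $G$ is closed. Again by (i), $\theta$ is continuous and open, with discrete kernel. Now apply Lemma \ref{lift} (ii).
\end{proof}

We apply this to a torsion group with an open simple subgroup.

\begin{Def}
Let $\Omega=\Gamma\times\FF_2$. Let $\Sigma$ be the group of finitely supported permutations of $\Omega$ and let $\Sigma^+$ be its (simple) subgroup of even permutations. We regard $\Gamma$ and $M=\FF_2^{\Gamma}$ as subgroups of $\Sym(\Omega)$ by means of
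$$\omega'(\omega,i)=(\omega'\omega,i),\qquad x(\omega,i)=(\omega,i+x(\omega)).$$
We denote by $f_\omega\in M\cap\Sigma$ the transposition of $(\omega,0)$ and $(\omega,1)$. We put
$$B=\Sigma M\qquad\text{and}\qquad H=B\rtimes\Gamma\leq\Sym(\Omega).$$
\end{Def}

The group $\Gamma$ acts on $M$ by continuous automorphisms, and each element of $\Sigma$ centralizes an open subgroup of $M$. So there is a unique group topology on $H$ in which the compact group $M$ is an open subgroup. Note that every neighbourhood of $1$ contains $f_\omega$ for all but finitely many $\omega$, and that the $f_\omega$ generate a dense subgroup of $M$.

\begin{Lem}\label{H}
\begin{itemize}
\item[(i)] $H$ is a torsion group.
\item[(ii)] $H$ has no non-trivial compact normal subgroup.
\item[(iii)] $B$ is non-discrete and topologically simple.
\end{itemize}
\end{Lem}

\begin{proof}
For (i) note that $\Sigma$ is a normal torsion subgroup of $H$, and that $H/\Sigma$ is a quotient of the torsion group $M\rtimes\Gamma$.

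Let $C$ be a non-trivial closed subgroup of $H$ which is normalized by $B$. The centralizer of $\Sigma^+$ in $\Sym(\Omega)$ is trivial. Hence
$$1\neq[C,\Sigma^+]\leq C\cap\Sigma^+,$$
and so $\Sigma^+\leq C$. Each $f_\omega$ is a limit of elements $f_\omega f_{\omega'}\in\Sigma^+$, and therefore lies in $C$. It follows that $B\leq C$. This proves (iii). It also proves (ii), because $M$ has infinite index in $B$.
\end{proof}

Now let $\Psi=\{1,\alpha,\beta,\gamma\}$ and consider the compact open subgroup
$$V=\Sym(\Psi\times\FF_2)\times\FF_2^{\Gamma\setminus\Psi}$$
of $B$, which contains $M$. The conjugates $\Sym(\omega\Psi\times\FF_2)$ of its first factor generate $\Sigma$, since $\alpha,\beta,\gamma$ generate $\Gamma$. Hence $H=\langle V,\alpha,\beta,\gamma\rangle$, and the normal closure of $V$ in $H$ is $B$.

Let $Y$ be the connected graph with vertex set $H/V$ and edges $\{hV,h\tau V\}$, where $h\in H$ and $\tau\in\{\alpha,\beta,\gamma\}$. By Lemma \ref{H} (ii) the action of $H$ on $Y$ is faithful. The three double cosets $V\tau V$ are distinct and $\Psi\cap\tau\Psi=\{1,\tau\}$. So the valency of $Y$ is
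$$d=\sum_\tau|V:V\cap\tau V\tau^{-1}|=3\cdot\frac{8!}{4!\cdot2^2}=1260.$$
By Lemmas \ref{H} (i) and \ref{lift} (i) we may apply Proposition \ref{cover}. Let $G\leq\Aut(\TTT_d)$ and $\theta$ be the resulting group and map, and let $R$ be the open normal subgroup of $G$ generated by the vertex stabilizers.

\begin{Lem}\label{R}
The only open normal subgroup of $R$ is $R$ itself.
\end{Lem}

\begin{proof}
Let $v$ be a vertex over the coset $V$. Let $\widetilde M$ and $\tilde f_\omega$ be the subgroup and the elements of $G_v$ which correspond to $M$ and $f_\omega$ under the isomorphism $\theta:G_v\to V$.

For $\tau\in\{\alpha,\beta,\gamma\}$ let $\tilde\tau$ be the lift of $\tau$ which sends $v$ to its neighbour over $\tau V$. Since $M$ fixes $\tau V$, the group $\widetilde M$ fixes $\tilde\tau v$. So $\tilde\tau^{-1}\widetilde M\tilde\tau$ is a subgroup of $G_v$ with image $M$, that is, $\tilde\tau$ normalizes $\widetilde M$. Consequently every $\omega\in\Gamma$ has a lift $\tilde\omega$ which normalizes $\widetilde M$.

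The subgroup $G_{\tilde\omega v}$ of $R$ then contains $\widetilde M$, and $\theta$ maps it isomorphically onto $\omega V\omega^{-1}$. The transpositions $f_\omega$ and $f_{\omega\tau}$ are conjugate in
$$\Sym(\omega\Psi\times\FF_2)\leq\omega V\omega^{-1}.$$
Hence $\tilde f_\omega$ and $\tilde f_{\omega\tau}$ are conjugate in $R$. It follows that all the $\tilde f_\omega$ are conjugate in $R$.

Let $O$ be an open normal subgroup of $R$. It contains some $\tilde f_\omega$, and hence all of them. Being closed it contains $\widetilde M$. The normal closure of $M$ in $V$ is $V$, since a finite symmetric group is generated by its transpositions. Therefore $G_v\leq O$. The same applies to $g^{-1}Og$ for every $g\in G$. So $O$ contains every vertex stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seriesint}]
By Proposition \ref{cover} the group $G$ is closed, non-discrete, vertex-transitive and anisotropic. We have $\theta(R)=B$, and so (i) follows from Lemmas \ref{R} and \ref{H} (iii).

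A compact t.d.l.c. group is profinite. By Lemma \ref{R}, therefore, every continuous homomorphism from $R$ to a compact or discrete t.d.l.c. group is trivial. Suppose that $C$ is a compact open normal subgroup of $G/N$. Then the image of $R$ in $(G/N)/C$ is trivial, so that $R$ maps into $C$, where its image is again trivial. Hence $R\leq N$, which proves (ii).

In the same way, given a series $1=K_0\unlhd K_1\unlhd\cdots\unlhd K_r=G$ as in (iii), the inclusion $R\leq K_j$ implies that $R\leq K_{j-1}$. This leads to the contradiction $R=1$.
\end{proof}

\section{Two small cases}

We end by writing out the construction of Section 3 for two particular groups $W$.

\begin{Exm}\label{four}
Let $W=\langle a\rangle*\langle a'\rangle*\langle b\rangle*\langle c\rangle$, so that $G=G(W)$ acts on $\TTT_4$. Here every orbit of $G_1$ can be computed. For a reduced word $w=t_1\cdots t_n$ let $\nu(w)$ be the cardinality of the set
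$$\{e(t_1\cdots t_{i-1}): 1\leq i\leq n,\ t_i\in\{a,a'\}\}.$$
An automorphism of a tree which fixes $1$ and $w$ fixes the path between them. So $\varphi_x(w)=w$ if and only if $x$ vanishes on this set, and
$$|G_1\cdot w|=2^{\nu(w)}.$$
From the orders listed in Theorem \ref{Grig} we obtain, for $n\geq0$,
\begin{align*}
|G_1\cdot(ab)^n|&=2^{\min(n,16)},\\
|G_1\cdot(ac)^n|&=2^{\min(n,8)},\\
|G_1\cdot(abc)^n|&=2^{\min(n,4)}.
\end{align*}
The orbits stop growing along every periodic ray, because its image in $\Gamma$ closes up. Along the ray of Lemma \ref{growth} they grow exponentially.

Now replace each vertex $w$ of $\TTT_4$ with two adjacent vertices $w^+$ and $w^-$. Attach the edges labelled $a,a'$ to $w^+$ and those labelled $b,c$ to $w^-$. The result is $\TTT_3$, on which $G$ acts faithfully, with the same vertex stabilizers and with two orbits of vertices. So Theorem \ref{cubic} fails as soon as a second orbit is allowed.
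\end{Exm}

\begin{Exm}
Let $W_0$ be generated by the reflections $a,t,b,c,u$ in the consecutive sides of a right-angled hyperbolic pentagon. Its defining graph is a $5$-cycle. The group $W$ in the proof of Theorem \ref{coxint} has one further generator $a'$, which commutes with $a$, $t$ and $u$. Here $\pi(t)=\pi(u)=1$. Each $\varphi_x$ therefore either exchanges the labels $a,a'$ on the whole of a coset $w\langle a,a',t,u\rangle$ or preserves them on the whole of it. The group $G(W)$ is a one-ended counterexample to the conjecture which acts vertex-transitively on a graph of valency $6$.
\end{Exm}

\end{document}
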